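\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}
\def\CO{\mathcal O}
\def\CS{\mathcal S}
\def\CG{\mathcal G}
\def\CB{\mathcal B}
\def\tL{\widetilde L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the AJ conjecture for Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Classification:} Primary 57K14. Secondary 57K31.}

\begin{abstract}
The AJ conjecture compares the $A$-polynomial of a knot with the value at $t=-1$ of the minimal recurrence of its colored Jones function. For every Montesinos knot we prove one half of it up to mutation: each factor of the specialized recurrence divides the $A$-polynomial of a knot obtained by permuting the tangles. For any number of tangles with odd, pairwise coprime denominators, we prove that the two polynomials have the same factors for all but finitely many values of the twisting parameter. This gives hyperbolic knots of every bridge number $m\ge3$ that satisfy the conjecture, up to multiplicities.
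\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{The AJ conjecture}

Let $J_K(n)\in\BZ[t^{\pm1}]$ be the colored Jones function of a zero-framed knot $K\subset S^3$. Its value on the unknot is $[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$, and $J_K(-n)=-J_K(n)$. Consider the operators
$$(Lf)(n)=f(n+1),\qquad (Mf)(n)=t^{2n}f(n).$$
Garoufalidis and L\^e \cite{GL} showed that some non-zero polynomial in $t,M,L$ annihilates $J_K$. The one of least $L$-degree with coprime coefficients in $\BZ[t,M]$ is the {\em recurrence polynomial} $\alpha_K$. Write $\varepsilon$ for the substitution $t=-1$, and $A_K$ for the $A$-polynomial of \cite{CCGLS}, including its abelian factor $L-1$.

Garoufalidis \cite{Ga}, following \cite{FGL}, conjectured that $\varepsilon(\alpha_K)$ equals $A_K$ up to a factor in $M$. Repeated factors have to be disregarded \cite{Zh}, and we always use the following form.

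\begin{conjecture}{\bf (AJ conjecture)}\label{c1}
The polynomials $\varepsilon(\alpha_K)$ and $A_K$ have the same irreducible factors of positive $L$-degree.
\end{conjecture}

For torus knots this was proved by Tran \cite{Tr}, together with a stronger version due to Sikora. It is also known for classes of two-bridge knots and for the $(-2,3,6n\pm1)$-pretzel knots \cite{Le,LT}, for the knot $7_4$ \cite{GK}, and for various cables and connected sums, see e.g.\ \cite{RZ,Zh}. Detcherry and Garoufalidis \cite{DG} proved one inclusion for the recurrences that come from certificates of a state sum, but these need not be minimal. Recently Li, Li and Sun \cite{LLS} showed that the conjecture fails for Whitehead doubles of torus knots, where an essential torus contributes an extra factor.

The problem is therefore to find out for which knots it holds. As far as we know, the hyperbolic knots for which it has been established have bridge number at most three and no closed essential surface in their exteriors. The method of \cite{Le,LT} also requires the non-abelian part of $A_K$ to be irreducible.

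\subsection{Main results}

Let $K(\beta_1/d_1,\dots,\beta_m/d_m)$ be the Montesinos knot obtained by closing up the sum of the rational tangles with reduced fractions $\beta_i/d_i$, where $d_i\ge1$. Permuting the tangles amounts to a sequence of mutations, so it does not change $J_K$ \cite{MT}.

\begin{thm}\label{th1}
Let $K$ be any Montesinos knot. Every irreducible factor of $\varepsilon(\alpha_K)$ of positive $L$-degree divides $A_{K'}$, for some knot $K'$ obtained from $K$ by permuting its tangles. If at most three denominators exceed $1$, one can take $K'=K$.
\end{thm}

\begin{thm}\label{th2}
Let $m\ge1$, and let $\beta_1/d_1,\dots,\beta_m/d_m$ have odd, pairwise coprime denominators $d_i\ge 3$. Then Conjecture \ref{c1} holds for all but finitely many of the knots of the form $K(e,\beta_1/d_1,\dots,\beta_m/d_m)$, $e\in\BZ$.
\end{thm}

For $m\ge3$ the knots of Theorem \ref{th2} are hyperbolic and have bridge number $m$, and for $m\ge4$ their exteriors contain closed essential surfaces \cite{BZ,Oe}. Their character varieties have several non-abelian components, of dimension greater than one when $m\ge4$; compare \cite{PP,Ch}. Theorem \ref{th2} says that $J_K$ detects the factors of $A_K$ that come from all of them.

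We do not settle the remaining cases. The proof of Theorem \ref{th2} gives no explicit bound on the exceptional $e$, and it uses both assumptions on the denominators.

\subsection{Plan of the paper}

Section \ref{s1} derives recurrences for a single rational tangle, in the spirit of L\^e's use of skein modules \cite{Le}. In Section \ref{s2} we write $J_K$ as a single sum, apply creative telescoping \cite{WZ} without dividing by $t+1$, and prove Theorem \ref{th1}. In Section \ref{s3} we prove Theorem \ref{th2} by passing from the abelian component to the others through their points of intersection. That such a point can prevent two factors from separating is also used, through a different criterion, in \cite{LLS}. The idea that the abelian expansion determines the non-abelian ones comes from resurgence \cite{GGMW}.

\section{Recurrence relations for rational tangles}\label{s1}

Throughout we put
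$$q=t^2,\qquad w=M^2+M^{-2},\qquad z=x+x^{-1},$$
and $\iota$ is the involution $x\mapsto x^{-1}$. Let $R=\BC[t,M]_{(t+1)}$, a discrete valuation ring with residue field $\BC(M)$, and let $\BF$ be an algebraic closure of $\BC(M)$. Put $\CO=R[x]_{(t+1)}$ and $\CO_a=R[x]_{(t+1,\,x-a)}$. A bar denotes reduction modulo $t+1$.

Let $T$ be a rational tangle with two ends on the left and two on the right. On its four-punctured boundary sphere $\Sigma$, let $c$ separate left from right and let $\gamma_0$ separate top from bottom. Let $\sigma$ be the crossing whose horizontal smoothing has coefficient $t$ in the Kauffman bracket. Let $\gamma_j\subset\Sigma$ be the curve which becomes $\gamma_0$ when $\sigma^j$ is added on the right. The tangle has fraction $\beta/d$ if the disc separating its strings meets $c$ in $2d$ points and $\gamma_j$ in $2|\beta+jd|$ points.

\subsection{Characters}

A {\em coloring} is an $SL_2$-representation in which all meridians have trace $M+M^{-1}$. Let $(a,b)$ and $(a',b')$ be the images of the left and right pairs of end meridians, oriented so that $c=ab=a'b'$ and $\gamma_0=aa'^{-1}$. These four meridians generate the group of $T$.

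The group is free on two meridians. If $d$ is odd we orient them by letting both strings run from left to right. Characters are parametrized by $u$, where $u+2$ is the trace of the product of the two generators. The reducible characters are $u=0$ and $u=w-2$. Write $\tr c=z_T\in\BZ[w,u]$.

\begin{lemma}\label{riley}
The polynomial $z_T$ is monic of degree $d$ in $u$. At $u=0$ it equals $2$. At $u=w-2$ it equals $w$ if $d$ is odd and $2$ if $d$ is even. Over $\BF$, neither of these is a critical point of $z_T$. An irreducible coloring with $z_T=2$ has $c=1$ and gives a root of $z_T-2$ of multiplicity exactly two.
\end{lemma}

\begin{proof}
As for two-bridge links \cite{Ri}, $c$ is a word of length $2d$ in which the two generators alternate. So $z_T$ has total degree at most $d$ in $w,u$. Its values at the reducible characters are computed with diagonal matrices. For $w=-2$ we can take the generators antidiagonal, with $u=\xi+\xi^{-1}-2$, and then $z_T=\xi^d+\xi^{-d}$. This proves that $z_T$ is monic, that its critical points are simple, and that the reducible characters are not among them.

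If $\tr c=2$, each end pair has a common eigenline. If also $c\ne1$, this is the only eigenline of $c$, so the coloring is reducible. Finally $\tr c-2=-\det(c-1)$ vanishes to second order wherever $c=1$.
\end{proof}

Let $\Lambda_T=\{(M,x,u): z_T=z\}$. It is an irreducible surface, since $z_T^2-4$ is not a square. We also view it as a curve over $\BF$. When $c=\diag(x,x^{-1})$ and $x\neq\pm1$, the trace conditions give
\begin{equation}\label{normal}
a_{11}=\frac{(M+M^{-1})x}{x+1},\qquad a_{22}=\frac{M+M^{-1}}{x+1},\qquad a_{12}a_{21}=\frac{w-z}{z+2},
\end{equation}
and likewise for $a'$. For $z\neq w$ the right pair is thus conjugate to the left pair by a matrix $h_T=\diag(y_T^{1/2},y_T^{-1/2})^{\pm1}$. We fix the sign once and for all by requiring $y_\sigma=-x$. Then $y_T$ is a rational function on $\Lambda_T$, $\iota(y_T)=y_T^{-1}$, and
\begin{equation}\label{trace}
\tr\gamma_j=2-\frac{w-z}{z+2}\Big((-x)^jy_T+(-x)^{-j}y_T^{-1}-2\Big).
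\end{equation}
For $w=-2$ we have $\tr\gamma_0=\pm(\xi^\beta+\xi^{-\beta})$. Hence, with signs independent of $\xi$,
\begin{equation}\label{traceless}
x=\xi^d,\qquad y_T=\pm\xi^{\pm\beta}\qquad(w=-2).
\end{equation}
In particular $y_T$ generates $\BC(\Lambda_T)$ over $\BC(M,x)$.

\begin{lemma}\label{local}
Let $p\in\Lambda_T(\BF)$ have completed local ring $O$, and let $\pi$ be a local parameter on the $x$-line at $x(p)$.

{\rm(a)} If $x(p)=M^{\pm2}$, then $y_T$ is $\pi^{-\delta}$ times a unit of $O$. Here $\delta=0$ if $p$ is reducible and $\delta=\pm1$ otherwise.

{\rm(b)} If $x(p)=-1$, then $y_T\in1+\pi O$.

{\rm(c)} If $x(p)=1$ and $p$ is reducible, then $O=\BF[[\pi]]$ and $y_T(p)=\pm1$.

{\rm(d)} If $x(p)=1$ and $p$ is irreducible, then $O=\BF[[\pi]][\pi\kappa]$ with $\kappa^2=1$ and $\iota\kappa=-\kappa$. On the two branches $y_T$ takes distinct, mutually inverse values.
\end{lemma}

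\begin{proof}
(a) If $p$ is irreducible, take a coloring over $O$ with $c$ diagonal. Either $a_{12},a'_{21}$ or $a_{21},a'_{12}$ are both units. By \eqref{normal}, $a'_{12}/a_{12}$ is $\pi^{\pm1}$ times a unit. If $p$ is reducible, then $O=\BF[[\pi]]$ and $\tr\gamma_0=2$ at $p$. By \eqref{trace}, $y_T$ has no zero or pole.

(b) Solve \eqref{trace} with $j=0,1$ for $y_T$.

(c), (d) The rings are given by Lemma \ref{riley}. By \eqref{trace}, $y_T+y_T^{-1}$ is regular. Moreover $y_T=\pm1$ at $p$ exactly when $\tr(aa'^{-1})\in\{2,w\}$, that is, when $p$ is reducible.
\end{proof}

\subsection{The operators $Y$ and $L$}

The exterior of $T$ is a thickened pair of pants. Let $\CS_T$ be its Kauffman bracket skein module over $R$, with both meridians set equal to $-M-M^{-1}$. It is free on the powers of the third boundary curve $s$ of the pants \cite{Pr}. At $t=-1$ a curve becomes minus its trace \cite{Bu}.

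A link meeting the separating disc in $2j$ points has $s$-degree at most $j$. So $\gamma_j$ raises the degree by at most $|\beta+jd|$. By Lemma \ref{riley}, $c$ raises it by exactly $d$, with leading coefficient $\pm1$ modulo $t+1$. Hence $\CS_T$ is free over $R[c]$ with basis $1,s,\dots,s^{d-1}$. The same holds with $\BC[M^{\pm1}][[t+1]]$ in place of $R$. Put
$$V_T=\CS_T\otimes_{R[c]}R[x^{\pm1}],\qquad c=-z.$$
Then $\overline V_T$ is the coordinate ring of $\Lambda_T$ over $\BC(M)$.

Color both strings, with blackboard framing, by the Jones--Wenzl idempotent on $n-1$ strands. Together with a skein $f\in\CS_T$, the tangle acts on the fusion channel of color $2k$ by a scalar $f(n,k)$, for $0\le k<n$ \cite{KL}. This evaluation extends to $V_T$ by $M=q^n$ and $x=q^{2k+1}$. Here and below $n$ is large. Put
$$\Pi(x)=(1-qx)(1-qM^2x)(1-qM^{-2}x).$$

\begin{lemma}\label{shift}
For $f\in\CS_T$, $j\in\BZ$ and $0\le k<n$, one has
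\begin{equation}\label{Y}
\Pi(x)(-qx)^jf(n,k+1)=-\Big(\big((1+qx)(x\gamma_{j+1}+q\gamma_j)+2qx(w+2)\big)f\Big)(n,k).
\end{equation}
The left side is read as $0$ when $k=n-1$. The same holds with $x^{-1}$ and $k-1$ in place of $x$ and $k+1$, the left side being $0$ when $k=0$.
\end{lemma}

\begin{proof}
By the fusion rules $\gamma_0$ changes $k$ by at most one. So it is determined by its action on the tangles $\sigma^0$ and $\sigma^{\pm1}$. It bounds a disc in the first and is a figure-eight curve in the other two. It therefore multiplies them by $-q-q^{-1}$ and by $q^{\pm2}z-q^{\pm1}(w+2)$. Replacing $k$ by $k+1$ multiplies the eigenvalue of $\sigma$ by $-qx$. Solving for the three coefficients and conjugating by $\sigma^j$, we get
$$(\gamma_jf)(k)=U(x)(-qx)^jf(k+1)+U(x^{-1})(-q/x)^jf(k-1)-\frac{2q(w+2)f(k)}{(1+qx)(1+q/x)},$$
where $U(x)=-\Pi(x)/\big(q(1-x^2)(1+qx)\big)$. This is the familiar Askey--Wilson operator of the four-punctured sphere, cf.\ \cite{Hi}. Now eliminate $f(k-1)$, or $f(k+1)$, between the formulas for $j$ and $j+1$.
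\end{proof}

To shift $n$, start from color $n$ and join the two innermost strands by a cap on the left and on the right. We get the tangle of color $n-1$, together with thin closed curves running along the strings. The thin strands have to change sides on both strings or on neither. In the first case let them do so by opposite half turns, whose effects cancel. On each string the idempotent of color $n$ equals
\begin{equation}\label{proj}
(\Theta-q^{-1}M^{-1})/(q^{-1}M-q^{-1}M^{-1}),
\end{equation}
where $\Theta$ winds the thin strand once positively around the string. This defines an $R$-combination $\lambda_T$ of curves in a collar of the boundary of the exterior, with
\begin{equation}\label{L}
\theta\,f(n+1,k)=(\lambda_Tf)(n,k)\quad(f=s^i),\qquad \theta=-\frac{[n+k+1][n-k]}{[n]^2}.
\end{equation}
Here $\theta$ is a ratio of theta networks \cite{KL}. It is $\iota$-invariant, and $\bar\theta=(z-w)/(w-2)$.

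\begin{lemma}\label{ops}
The shifts in $k$ and $n$ are induced by commuting semilinear operators $Y$ and $L$ on $V_T\otimes\CO$, with $Yx=q^2xY$, $LM=qML$, $\iota Y\iota=Y^{-1}$ and $\iota L=L\iota$. Formula \eqref{Y} holds in $V_T$. The operators $\overline Y$ and $\overline L$ are multiplication by $y_T$ and by $\ell_T=\bar\lambda_T/\bar\theta$.
\end{lemma}

\begin{proof}
Define $Y$ and $L$ on the basis by \eqref{Y} with $j=0$ and by \eqref{L}. Comparison with \eqref{trace} gives $\overline Y=y_T$. All the asserted identities hold after evaluation. So it suffices to show that evaluation is injective, when functions supported on the zeros of a non-zero polynomial in $t,M,x$ are regarded as zero.

The kernel is saturated and $Y$-stable. Its reduction is a subspace of the field $\BC(\Lambda_T)$ stable under the generator $y_T$. So the kernel is zero or everything. In the second case all basis elements vanish at some $(n,k)$ with $n$ large. By Lemma \ref{shift} they then vanish for this $n$ and all $k$. This is absurd, because the colored tangle is obtained from the identity by invertible twists.
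\end{proof}

\subsection{The poles of $Y$}

\begin{lemma}\label{split}
Let $\mathfrak n$ be either $(t+1,z-z_0)$ or $(t+1,M-M_0,z-z_0)$, where $z_0\in\BC$ and $M_0\in\BC^*$. In the second case use coefficients in $\BC[M^{\pm1}][[t+1]]$. Any factorization of $z_T-z_0$ into coprime factors over the residue field lifts to a direct sum decomposition of the $\mathfrak n$-adic completion of $\CS_T$. Its summands are stable under all skeins on $\Sigma$, so it is respected by $Y^{\pm1}$.
\end{lemma}

\begin{proof}
Commutators in the skein algebra of $\Sigma$ are divisible by $t+1$. So this algebra acts on each finite length module $\CS_T/\mathfrak n^j\CS_T$. It contains an element $\hat u$ which reduces to $u$. By Fitting's lemma the completion splits, the summand of a factor $g$ being $\{f: g(\hat u)^Nf\to0\}$. For any skein $\gamma$ on $\Sigma$, the $i$-fold commutator of $g(\hat u)$ with $\gamma$ is divisible by $(t+1)^i$. Hence $\gamma$ preserves this summand.
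\end{proof}

\begin{lemma}\label{smith}
Let $a\in\{1,M^{\pm2}\}$, and let $\pi$ be the factor of $\Pi$ which is not a unit in $\CO_a$. Then $W=V_T\otimes\CO_a$ has a basis $f_1,\dots,f_d$ such that $YW$ has basis $\pi^{-\delta_j}f_j$, with $\delta_j\in\{0,\pm1\}$. The number of vanishing $\delta_j$ is the number of reducible points of $\Lambda_T(\BF)$ over $x=a$. The same holds for $Y^{-1}$ and $\Pi(x^{-1})$.
\end{lemma}

We call such a basis {\em adapted}.

\begin{proof}
By Lemma \ref{shift}, $\pi YW\subset W$ and $\pi W\subset YW$. The matrices $A,B$ of these inclusions satisfy $AB=\pi^2$. Splitting off the unit entries of $A$ and of $B$, we bring $A$ to the form $\diag(1,\dots,1,A_0,\pi^2,\dots,\pi^2)$, where $A_0$ and $B_0=\pi^2A_0^{-1}$ vanish at the closed point. By Lemma \ref{local} the size of $A_0$ is the number of reducible points: a point as in (d) contributes one to the rank of each of $A,B$ at the closed point.

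If $A_0$ has size one, it is $\pi$ times a unit, because $\pi$ is prime. Size two occurs only for $a=1$ and $d$ even. Then Lemma \ref{split} separates the two reducible points in the completion, and we apply the case of size one to each. So $\pi$ divides $A_0$ and $B_0$, as required. For $Y^{-1}$, apply $\iota$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s2}

Let $K$ be the closure of $T_1+\dots+T_m$, with writhe $\omega$. Write $V_i,y_i,\ell_i$ for the objects attached to $T_i$. Let $\Lambda$ be the fiber product of the $\Lambda_{T_i}$ over the $(M,x)$-plane, and put
$$V=\varphi\cdot V_1\otimes\dots\otimes V_m,$$
the tensor product being over $R[x^{\pm1}]$. The symbol $\varphi$ evaluates to the framing factor $(-1)^{n-1}\big((-1)^{n-1}t^{n^2-1}\big)^{-\omega}$. Thus $Y\varphi=\varphi$ and $L\varphi=-(-tM)^{-\omega}\varphi$. On $V\otimes\CO$ the operators $Y$ and $L$ reduce to
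$$y=\prod y_i,\qquad \ell=-M^{-\omega}\prod\ell_i.$$

Let $\CG$ be the $\BC(t,M)$-space of germs at $n=+\infty$ of sequences in $\BC(t)$. Define $S:V\to\CG$ by $S(v)(n)=\sum_{k=0}^{n-1}v(n,k)$. Let $F=(x-x^{-1})\,\varphi\cdot1\otimes\dots\otimes1$. It lies in the $\iota$-anti-invariant part $V^-$ of $V$. Taking the quantum trace gives
$$S(F)=(q-q^{-1})J_K.$$

\subsection{Telescoping}

Suppose a finite dimensional $\BC(t,M)$-space $N$ has a semilinear operator $L$ which preserves an $R$-lattice. Let $\Sp(N)\subset\BF$ be the set of eigenvalues of the linear map $\overline L$ on the reduction of the lattice.

\begin{lemma}\label{spec}
The set $\Sp(N)$ does not depend on the lattice, and $\Sp(N)=\Sp(N')\cup\Sp(N/N')$ for every $L$-stable subspace $N'$. If $N\subset\CG$ is spanned by the $L^jJ_K$, $j\geq 0$, and has a stable lattice, then $\Sp(N)$ is the set of roots of $\varepsilon(\alpha_K)$.
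\end{lemma}

\begin{proof}
Two lattices are commensurable. On a module of finite length, the kernel and cokernel of $t+1$ have the same composition factors as modules with the operator $L$. This gives the first claim, and the second follows.

For the last claim take the lattice $\sum_jRL^jJ_K$. By Nakayama's lemma the $L^jJ_K$ with $j<\dim N$ form a basis of it. So the minimal monic annihilator of the germ has coefficients in $R$, and it reduces to the characteristic polynomial of $\overline L$. The Taylor coefficients of $J_K(n)$ at $t=1$ are odd polynomials in $n$ \cite{MM}. Hence a recurrence valid for large $n$ is valid for all $n$, and this annihilator is $\alpha_K$ up to a unit of $R$.
\end{proof}

Put $V'=V\cap Y^{-1}V$ and $H=V/(Y-1)V'$. We first note that
\begin{equation}\label{sat}
V\cap(Y-1)(V\otimes\CO)=(Y-1)V'.
\end{equation}
Indeed, suppose $(Y-1)f\in V$. Then the set of poles of $f$ is invariant under $x\mapsto q^{\pm2}x$, except across a factor of $\Pi$. Each orbit of primes is infinite and contains at most one such factor. As $f$ has finitely many poles, it has none.

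The operator $L$ has poles, so we modify it. Over $\CO_{M^2}$, the matrix of $LY$ can have a pole only at $x=qM^2$, and that of $YL$ only at $x=q^{-1}M^2$. Since $LY=YL$, it has no pole. By symmetry $LY^{-1}$ is regular over $\CO_{M^{-2}}$. The polynomials $D_a=\prod_{|j|\le10}(x-q^ja)^{3m}$, for $a=1,M^2,M^{-2}$, are pairwise comaximal in $R[x^{\pm1}]$. So we can write $1=\chi_0+\chi_++\chi_-$, where
$$D_{M^2}D_{M^{-2}}\mid\chi_0,\qquad D_1D_{M^{\mp2}}\mid\chi_\pm,\qquad \iota\chi_+=\chi_-.$$
Define
$$\tL v=L(\chi_0v)+LY(\chi_+v)+LY^{-1}(\chi_-v).$$
This operator preserves $V$, commutes with $\iota$, and agrees with $L$ modulo $(Y-1)(V\otimes\CO)$. By \eqref{sat} it acts on $H$ and on its anti-invariant summand $H^-$. All end terms produced by reindexing the sum are killed by the zeros of $\chi_0,\chi_\pm$. Hence
\begin{equation}\label{equiv}
S\tL=LS.
\end{equation}

\begin{lemma}\label{finite}
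The $R$-module $H$ is finitely generated, and $\overline H=\overline V/(y-1)(\overline V\cap y^{-1}\overline V)$.
\end{lemma}

\begin{proof}
In $V_T$ give $x^js^i$, $i<d$, the degree $j+i/d$. Formula \eqref{Y} with $j\gg0$ shows that on $V_T\otimes R((x^{-1}))$ the operator $Y$ has degree at most $\beta/d$. Its counterpart with $j\ll0$ shows that $Y^{-1}$ has degree at most $-\beta/d$. So on $V\otimes R((x^{-1}))$ the operators $Y^{\pm1}$ have degrees at most $\pm E$, where $E=\sum\beta_i/d_i$. The determinant of $K$ is $|E|\prod d_i$, which is odd. Hence $E\ne0$, and $Y-1$ is bijective on this module.

Choose a polynomial $\Pi'$, invertible in $R((x^{-1}))$, with $\Pi'V\subset V'$. Suppose $v\in V$ involves only non-negative powers of $x$. Write $(Y-1)^{-1}v=\Pi'(f_++f_-)$, where $f_+$ contains the non-negative powers and $f_-$ the negative ones. Then
$$v-(Y-1)\Pi'f_+=(Y-1)\Pi'f_-.$$
The exponents of $x$ are bounded below on the left and above on the right, independently of $v$. Non-positive powers are handled by $\iota$. So $H$ is finitely generated.

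Tensor products of adapted bases diagonalize the pair of lattices $V$, $Y^{-1}V$ over each $\CO_a$ with $a=1,M^{\pm2}$. At the other closed points the two lattices agree. So $V'$ maps onto $\overline V\cap y^{-1}\overline V$.
\end{proof}

Thus $\overline H\otimes\BF$ is a finite sum of local pieces, indexed by points $p\in\Lambda(\BF)$. The operator $\tL$ acts on it as multiplication by the regular function $\ell(\bar\chi_0+\bar\chi_+y+\bar\chi_-y^{-1})$.

\subsection{The reduction of $H^-$}

\begin{lemma}\label{long}
Take a coloring of $T_1+\dots+T_m$ with $z\ne w$, whose right pair is conjugate to its left pair by a matrix $h$. It defines a representation of the group of the complement of $K$ in the solid torus. The longitude of $K$ acts by $\ell$ on the $M$-eigenline of the meridian.
\end{lemma}

\begin{proof}
At $t=-1$ the expression \eqref{proj} is the projector onto this eigenline. Between two consecutive tangles the two thin strands thus carry a projector of rank one. There a pair of caps equals $\bar\theta$ times a pair of through strands, as one sees from the trivial tangle. So $\prod\bar\lambda_{T_i}$ is $\bar\theta^m$ times the value of the blackboard longitude with the projector inserted. This value is $-M^\omega$ times the eigenvalue of the longitude.
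\end{proof}

For $p\in\Lambda(\BF)$ with $x(p)=1$, let $r(p)$ be the number of tangles on which $p$ is irreducible.

\begin{proposition}\label{points}
Every eigenvalue of $\tL$ on $\overline{H^-}$ is $\ell(p)$, for a point $p\in\Lambda(\BF)$ of one of the following kinds:

{\rm(a)} $x(p)\ne\pm1$, $y$ is regular at $p$, and $y(p)=1$;

{\rm(b)} $x(p)=-1$, and $(y-1)/(x+1)$ vanishes at $p$;

{\rm(c)} $x(p)=1$, and $y$ takes the value $1$ on some branch at $p$;

{\rm(d)} $x(p)=1$ and $r(p)\ge3$.
\end{proposition}

\begin{proof}
We show that other points contribute nothing. The value of the eigenvalue then follows from the choice of $\chi_0,\chi_\pm$. For $x\ne\pm1,M^{\pm2}$ there is nothing to prove. For $x=M^{\pm2}$, $y$ is $\pi^{-\sum\delta_i}$ times a unit, and the local cokernel vanishes unless $\sum\delta_i=0$ and $y(p)=1$.

Let $x=\pm1$, let $O$ be the completed local ring, and choose $\pi$ with $\iota\pi=-\pi$. Every anti-invariant $v\in O$ lies in $\pi O$. If $x=-1$ and (b) fails, then $(y-1)O=\pi O$ by Lemma \ref{local}(b), and we are done.

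Suppose $x=1$ and both (c) and (d) fail. Then $O=\BF[[\pi]][\pi\kappa_1,\dots,\pi\kappa_r]$ with $r\le2$, and $y-1$ is a unit in $\widetilde O=\BF[[\pi]][\kappa_1,\dots,\kappa_r]$. For anti-invariant $v\in O$ put $f=v/(y-1)$. Then
$$f+\frac v2=\frac v2\cdot\frac{y+1}{y-1}$$
is an invariant element of $\pi\widetilde O$. Such an element is a combination of the $\pi\kappa_i$ modulo $\pi^2\widetilde O$, and $\pi^2\widetilde O\subset O$ as $r\le2$. So $f$ and $yf=f+v$ lie in $O$, and $v$ vanishes in $\overline H$.
\end{proof}

\begin{proposition}\label{real}
For every point $p$ as in Proposition \ref{points}, $\ell(p)$ is a root of $A_{K'}$ for a knot $K'$ obtained by permuting the tangles. One can take $K'=K$ unless $x(p)=M^{\pm2}$ and $p$ is irreducible on at least four tangles.
\end{proposition}

\begin{proof}
A permutation changes neither the determinant nor the relative orientation of the two strings in any tangle. So it gives a knot with the same $\omega$, $y$ and $\ell$. It suffices to color such a knot over $\BF$ with longitude eigenvalue $\ell(p)$.

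In cases (a)--(c) take a formal arc in $\Lambda$ through $p$ on which $x$ is not constant; in (c), take it in the given branch. Over the field of Puiseux series the colorings of the $T_i$ glue to one as in Lemma \ref{long}, with $h=\prod h_{T_i}$. We only need a conjugate in which all end pairs converge and $h\to\pm1$.

If $x(p)\ne-1,M^{\pm2}$, the normal form \eqref{normal} does this.

If $x(p)=-1$, choose a convergent first pair. For $\eta_i=y_i^{\pm1/2}$ near $1$ we have
$$h_{T_i}=\frac{(\eta_i-\eta_i^{-1})\,c+x\eta_i^{-1}-x^{-1}\eta_i}{x-x^{-1}}.$$
This converges by Lemma \ref{local}(b). The same formula and condition (b) give $h\to1$.

If $x(p)=M^{\pm2}$, then $\sum\delta_i=0$. Permute the tangles so that the non-zero $\delta_i$ alternate in sign; this is automatic if there are at most two. In \eqref{normal} we can then arrange that for every end pair one of $a_{12},a_{21}$ is a unit and the other is $\pi$ times a unit.

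In case (d) we look for a coloring with $c=1$ and end pairs $(a_i,a_i^{-1})$, $i\in\BZ/m$. The traceless part of $a_i$ is a fixed multiple of a unit vector $\mathbf v_i\in\BF^3$. The character of $T_i$ prescribes $\mathbf v_{i+1}=\pm\mathbf v_i$ if it is reducible, and a value $\mathbf v_i\cdot\mathbf v_{i+1}\ne\pm1$ otherwise. After absorbing signs we need a cycle of $r\ge3$ unit vectors with prescribed consecutive products different from $\pm1$. Choose $r-1$ of them in turn, so that the first and last span a non-degenerate plane. Then the remaining one exists. Lemma \ref{long} applies with $h=1$.
\end{proof}

\subsection{The boundary terms}

An anti-invariant element of $(Y-1)V'$ can be written as $(Y-1)f$ with $f\in V'$ fixed by $\iota Y$, because $\iota(Y-1)=-(Y-1)\iota Y$. For such $f$,
\begin{equation}\label{tele}
S\big((Y-1)f\big)(n)=(Yf)(n,n-1)-f(n,0).
\end{equation}

\begin{lemma}\label{boundary}
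The two terms in \eqref{tele} lie in finite dimensional $L$-stable subspaces of $\CG$ whose spectra are contained in $\{1\}$. The first term factors through a module $Q$ of rank at most one. The second vanishes unless there is a point $p$ with $x(p)=1$, $r(p)=0$ and $y(p)=1$.
\end{lemma}

\begin{proof}
For the first term localize at $\CO_{M^2}$, with $\pi=1-qM^{-2}x$. Put
$$Q_i=(V_i\cap YV_i)/(\pi V_i+\pi YV_i),\qquad Q=\varphi\cdot Q_1\otimes\dots\otimes Q_m.$$
By Lemma \ref{smith}, $Q_i$ is free over $R$, with one generator for each reducible point. The lattice $V\cap YV$ has a basis consisting of the products of adapted basis vectors, multiplied by $\pi^{\max(0,-\sum\delta_i)}$. Discarding those with some $\delta_i\ne0$ defines a projection $V\cap YV\to Q$. It is independent of the adapted bases and symmetric in the two lattices.

Evaluation at $k=n-1$ kills $\pi V_i$. By Lemma \ref{shift} it also kills $\pi YV_i$, which contains the basis vectors with $\delta=1$. So on $V\cap YV$ it factors through $Q$. The operator $LY$ acts on $Q$, and evaluation carries it to $L$.

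If some $d_i$ is even, $Q=0$. Otherwise $Q$ has rank one, and $LY$ reduces to the value of $\ell y$ at the point where all tangles are reducible. Approaching this point with $a_{12}=a_{21}$ in \eqref{normal}, we get a diagonal coloring whose longitude is $h^{\pm2}$. So $\ell=y^{\pm1}$ there, with a sign independent of the tangles. For the single crossing, $y=-M^2$ and $\ell=-M^{-2}$. Hence $\ell y=1$.

For the second term do the same over $\CO_1$, with $Y^{-1}$ and $\pi=1-q/x$. Call the resulting quotient $Q'$. Evaluation at $k=0$ factors through $Q'$ and commutes with $L$. The involution $\iota Y$ exchanges $V$ and $Y^{-1}V$, so it commutes with the projection. Thus the image of $f$ lies in the invariant part of $Q'$. The reduction of this part has one basis vector for each $p$ with $x(p)=1$, $r(p)=0$ and $y(p)=1$. Such a point gives a diagonal coloring of $K$, so $\ell(p)=1$.
\end{proof}

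\subsection{Proof of Theorem \ref{th1}}

By \eqref{equiv}, the span $N$ of $S(V^-)$ is $L$-stable, and it contains $J_K$. Modulo the span of the sequences \eqref{tele}, it is a quotient of $H^-\otimes\BC(t,M)$. So it is finite dimensional and, being an extension of two spaces with stable lattices, has a stable lattice. By Lemmas \ref{spec} and \ref{boundary}, every root of $\varepsilon(\alpha_K)$ is $1$ or an eigenvalue of $\tL$ on $\overline{H^-}$. The theorem now follows from Propositions \ref{points} and \ref{real}. \qed

\section{Proof of Theorem \ref{th2}}\label{s3}

Let $K$ be the closure of $\sigma^e+T_1+\dots+T_m$, with $d_i\ge3$ odd and pairwise coprime. As $K$ is a knot, the parity of $e$ is fixed. Throughout this section $|e|$ is large. The surface $\Lambda$ does not depend on $e$, and
$$y=(-x)^ey_*,\qquad \ell=M^{-2e}\ell_*,$$
where $y_*,\ell_*$ do not depend on $e$ either. Let $\Gamma\subset\Lambda$ be the curve of abelian characters
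$$x=M^2,\qquad u_1=\dots=u_m=w-2.$$

\subsection{The factors of the $A$-polynomial}

Call $p\in\Lambda(\BF)$ {\em of the first kind} if $x(p)\ne\pm1,M^{\pm2}$ and $y(p)=1$. Call it {\em of the second kind} if $x(p)=1$ and $r(p)\ge3$.

\begin{lemma}\label{kinds}
Every point in Proposition \ref{points} is of the first or second kind, and the second term of \eqref{tele} vanishes. Every root $L\ne1$ of $A_K$ is $\ell(p)$ for a point of the first or second kind.
\end{lemma}

\begin{proof}
There are finitely many points over $x=-1,M^{\pm2}$, and each satisfies (a) or (b) for at most one $e$. Suppose (c) holds. If $r=0$ we get a diagonal coloring of $K$ with $c=1$, which is impossible since the two strands are parallel. If $r=1$ or $2$, specialize to $w=-2$. By \eqref{traceless}, a product of $r$ non-trivial roots of unity of odd coprime orders would be $\pm1$, which is again impossible. This proves the first sentence.

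Now take a non-abelian coloring of $K$ over $\BF$, lying over $p$. If $x\ne\pm1,M^{\pm2}$, then $y(p)=1$ and Lemma \ref{long} applies.

Suppose $x=1$. If $c\neq1$, the coloring is reducible and $L=1$. Let $c=1$. Each non-abelian reducible coloring of $T_i$ lies in a family parametrized by $u_i$. It cannot have $c=1$, since $u_i=0$ is a simple root of $z_{T_i}-2$. So the reducible tangles are colored by commuting matrices, and we get a cycle of unit vectors as in Proposition \ref{real}. For $r\le2$ such a cycle forces (c), by \eqref{trace}. Hence $r\ge3$, and $L=\ell(p)$ by Lemma \ref{long}.

Suppose $x=-1$ or $M^{\pm2}$. We claim that every end pair has centralizer $\pm1$. For $x=-1$ the pairs are irreducible. For $x=M^{\pm2}$, an irreducible coloring of $T_i$ has no diagonal end pair. Neither has a non-abelian reducible one: it is the limit of \eqref{normal} with $a_{12}=1$ or $a_{21}=1$, and $y_i$ is a unit. So one diagonal pair would make the whole coloring abelian, which proves the claim.

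There are therefore only finitely many such colorings of $T_1+\dots+T_m$ up to conjugacy. If one closed up for two values $e\neq e'$, then $c^{(e-e')/2}$ would centralize an end pair. But $c$ has infinite order. So this case does not occur for large $|e|$.
\end{proof}

A {\em main curve} is an irreducible curve $D$ in the normalization of $\Lambda$ along which $y=1$, and on which $x$ is not identically $1$ or $-1$. Every point of the first kind is a generic point of a main curve.

\begin{lemma}\label{contact}
Every main curve $D$ meets $\Gamma$ at a point where $M^4\ne1$, $\Lambda$ is \'etale over the $(M,x)$-plane, and $\partial y/\partial x\ne0$. The function $\ell$ is not constant on $D$, and $y$ is not constant on $\Gamma$.
\end{lemma}

\begin{proof}
The last assertion is clear for large $|e|$. The generic fiber of $z_{T_i}:\BC^2\to\BC$ has the smooth rational point $w=z$, $u_i=z-2$, so it is geometrically irreducible. These curves and the $M$-line have the pairwise coprime degrees $d_1,\dots,d_m,4$ over the $w$-line. Hence $\Lambda$ and its general fiber $\Lambda_x$ are irreducible. By Lemma \ref{local}(a), $y_*$ is not constant on $\Lambda_x$. So the map $(x,y_*)$ is generically finite.

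{\em Suppose $x$ is not constant on $D$.} Let $\Lambda^\circ$ be the open set where $M^4\ne1$, $\Lambda$ is \'etale over the $(M,x)$-plane, and $y_*,\ell_*$ are regular and non-zero. It contains the general point of $\Gamma$. Fix a general point $(x_0,y_0)$ with $|x_0|=|y_0|=1$. Near it, $(x,y_*)$ is a finite covering with all sheets in $\Lambda^\circ$. Join each point over $(x_0,y_0)$ to $\Gamma$ by a path in $\Lambda_{x_0}\cap\Lambda^\circ$. These finitely many paths do not depend on $e$.

Choose $x_e=x_0+O(1/e)$ with $(-x_e)^ey_0=1$. The curve $D$ dominates the curve $(-x)^ey_*=1$, so it contains a point over $(x_e,y_0)$. Along the corresponding path use $M,x$ as coordinates. The equation
$$e\log(x/x_e)+\log\big(y_*(M,x)/y_0\big)=0$$
has a unique solution $x(M)=x_0+O(1/e)$, and this solution continues $D$. By Rouch\'e's theorem, $x(M)=M^2$ somewhere near the end of the path. There
$$d\log y=e\,d\log x+O(1),\qquad d\log\ell=-2e\,d\log M+O(1),$$
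which proves the assertions about $D$.

{\em Suppose $x=x_0\ne\pm1$ on $D$.} Then $D$ is one of the finitely many curves contracted by $(x,y_*)$. Put $z_0=x_0+x_0^{-1}$. By \eqref{traceless} and coprimality, the equations $z_{T_i}=z_0$ have $\prod d_i$ distinct solutions at $w=-2$, and $y_*$ separates them. So the image of $D$ in $(w,u_1,\dots,u_m)$-space has degree one over the $w$-line, and each $u_i$ is a polynomial in $w$ on $D$. It has no zero, since $z_0\ne2$. So it is constant. Putting $w=u_i+2$ gives $u_i=z_0-2$. Thus $D$ meets $\Gamma$ where $M^2=x_0$.

The polynomial $z_{T_i}-u_i-2$ vanishes on the two lines $u_i=z_0-2$ and $u_i=w-2$. So $\partial z_{T_i}/\partial u_i=1$ where they meet, and $\Lambda$ is \'etale there. The other assertions hold for large $|e|$, because there are only finitely many such $D$.
\end{proof}

By Lemmas \ref{kinds} and \ref{contact} and the formula $\ell=M^{-2e}\ell_*$, for large $|e|$ we have
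\begin{equation}\label{not1}
1\text{ is not an eigenvalue of }\tL\text{ on }\overline{H^-}.
\end{equation}

\subsection{The case of points of the first kind}

Put $t=-\exp(\hbar/2)$, so that $q=\exp(\hbar)$. The function $y_i$ is a simple eigenvalue of $\overline Y$ on $\overline V_i\otimes\BC(\Lambda)$. Solving order by order in $\hbar$, we find a unique $R[x^{\pm1}]$-linear map $\psi_i:V_i\to\BC(\Lambda)[[\hbar]]$ and a unique series $\mathbf y_i=y_i+O(\hbar)$ such that
$$\psi_i(f)=\bar f+O(\hbar),\qquad\psi_i(1)=1,\qquad\psi_i(Yf)=\mathbf y_i\exp(2\hbar x\partial_x)\psi_i(f).$$
By uniqueness $\psi_iL$ is a scalar multiple of $\exp(\hbar M\partial_M)\psi_i$. Let $\psi$ be the product of these maps over all the tangles, with $\psi(\varphi)=1$. Then $\psi Y=\mathbf Y\psi$ and $\psi L=\mathbf L\psi$, where
$$\mathbf Y=\mathbf y\exp(2\hbar x\partial_x),\qquad\mathbf L=\mathbf l\exp(\hbar M\partial_M)$$
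commute, $\mathbf y=y+O(\hbar)$ and $\mathbf l=\ell+O(\hbar)$. As $y\ne1$, we can form the formal indefinite sum
$$\Psi(v)=(\mathbf Y-1)^{-1}\psi(v)\in\BC(\Lambda)[[\hbar]].$$
We call a series regular at a point, or along a curve, if all its coefficients are.

At a point of $\Gamma$ as in Lemma \ref{contact}, Lemma \ref{split} provides a summand of rank one for each tangle. The projection to it is $\psi_i$, by uniqueness. So $\psi_i(s^j)$ is regular there. As in Lemma \ref{smith}, $\mathbf y_i$ is a unit there.

\begin{proposition}\label{first}
The series $\Psi(\alpha_KF)$ is regular along every main curve $D$. In particular $\varepsilon(\alpha_K)(M,\ell)=0$ on $D$.
\end{proposition}

\begin{proof}
Let $v\in V^-$ be obtained by applying $\alpha_K$ to $F$ with $\tL$ in place of $L$. Then $S(v)=0$. The difference $v-\alpha_KF$ is $(Y-1)f$, where the denominators of $f$ reduce to products of $x-1$, $x-M^{\pm2}$ and polynomials in $M$. None of these vanishes on $D$. So it suffices to treat $\Psi(v)$. The last assertion then follows from the leading term of $(\mathbf Y-1)\Psi(\alpha_KF)=\psi(\alpha_KF)$.

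Define $\Phi:V\to\BC(M)((\hbar))$ by restricting $\mathbf Y\Psi$ to $qx=M^2$, on the sheet which contains $\Gamma$. It is the formal analogue of the sum over $k\le n-1$. As for \eqref{equiv}, we have $\Phi\tL=L'\Phi$, where $L'$ is the restriction of $\mathbf{LY}$. Since $\ell y=1$ on $\Gamma$, $L'$ is the identity modulo $\hbar$.

\smallskip

\underline{\em Showing $\Phi(v)=0$}. Let $N\subset\CG\oplus\BC(M)((\hbar))$ be the span of $(S,\Phi)(V^-)$. Let $N_0$ be the span of the image of $V^-\cap(Y-1)V'$. The value $\Phi((Y-1)f)$ is the restriction of $\psi(Yf)$. Since $\psi_i$ and $\mathbf y_i$ are regular along $\Gamma$, this value factors through the module $Q$ of Lemma \ref{boundary}. By Lemma \ref{kinds}, so does $S((Y-1)f)$. Hence $\dim N_0\le1$. By \eqref{not1}, $1\notin\Sp(N/N_0)$.

On the other hand $L-1$ divides $\varepsilon(\alpha_K)$ \cite{Le}. So the projection of $N_0$ to $\CG$ is non-zero, and hence injective. The kernel of $N\to\CG$ therefore embeds in $N/N_0$. It follows that $\Phi(v)$ is killed by $P(L')$, for a polynomial $P$ over $R$ with $\overline P(1)\ne0$. Looking at the lowest power of $\hbar$, we get $\Phi(v)=0$.

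\smallskip

\underline{\em Showing that $\Psi(v)$ is regular along $D$}. Work at the point given by Lemma \ref{contact}, with coordinates $\mu=M-M_0$ and $\zeta=\log(qx/M^2)$. After multiplying $v$ by a polynomial in $t,M$ which is a unit of $R$, we have $\psi(v)\in\BC[[\mu,\zeta,\hbar]]$. Since $\partial_\zeta y\ne0$, repeated Weierstrass division by $y-1$ gives
$$\psi(v)=(\mathbf Y-1)g+\rho,\qquad g\in\BC[[\mu,\zeta,\hbar]],\quad\rho\in\BC[[\mu,\hbar]].$$
Thus $\Psi(v)=g+\rho G$, where $G=(\mathbf Y-1)^{-1}1=\sum G_j\hbar^j$. By induction on $j$,
$$G_j=\frac{(2j-1)!!\,(2y\,\partial_\zeta y)^j}{(y-1)^{2j+1}}+\frac{\text{regular}}{(y-1)^{2j}}.$$
Since $\mathbf Y\Psi=\Psi+\psi$ and $\Phi(v)=0$, the series $\rho G|_{\zeta=0}$ lies in $\BC[[\mu,\hbar]]$.

Let $k\ge1$ be the order of $(y-1)|_{\zeta=0}$ at $\mu=0$. Give $\mu$ weight $1$ and $\hbar$ weight $2k$. The part of $G|_{\zeta=0}$ of lowest weight is a non-zero multiple of
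$$\mu^{-k}\sum_j(2j-1)!!\,(C\hbar/\mu^{2k})^j,\qquad C\ne0.$$
If $\rho\ne0$, this is a quotient of two polynomials, namely the parts of lowest weight of $\rho G|_{\zeta=0}$ and $\rho$. That is impossible, since the series diverges. So $\rho=0$ and $\Psi(v)=g$ is regular at our point. Its coefficients are rational functions, so they have no pole along $D$.
\end{proof}

\subsection{The case of points of the second kind}

A point of the second kind is a generic point of a curve $Z\subset\Lambda\cap\{x=1\}$. This curve is defined over $\overline\BQ$ and finite over the $M$-line. Number the tangles so that it is irreducible on $T_1,\dots,T_r$, where $r\ge3$. By Lemma \ref{riley}, $z_{T_i}-2=u_iP_i^2$, where $P_i\in\BZ[w,u_i]$ is the Riley polynomial. We locate a point where $Z$ meets a main curve by reducing $P_i$ modulo $2$, as Riley did for parabolic representations \cite{Ri}.

\begin{lemma}\label{twoadic}
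After replacing $Z$ by a Galois conjugate, there is a point of $Z$, independent of $e$, with the following properties. At this point $M^4\neq1$, and the roots of each $P_i$ are simple and different from $0$ and $w-2$. On one of the $2^r$ branches of $\Lambda$ through it, $y$ takes the value $1$, but $y|_Z$ is not identically $1$.
\end{lemma}

\begin{proof}
Fix an embedding $\overline\BQ\subset\overline\BQ_2$. At $w=-2$ the roots of $P_i$ are the numbers $\xi+\xi^{-1}-2$ with $\xi^{d_i}=1$, $\xi\ne1$. They are distinct and non-zero modulo $2$. By Hensel's lemma they extend to integral power series in $w+2$. So the condition on the roots holds whenever $|w+2|_2<1$.

The curve $Z$ passes through a point over $w=-2$, given by $\xi_1,\dots,\xi_r$. Let $c_i\in\overline\BF_2$ be the residue of $\xi_i^{\beta_i}+\xi_i^{-\beta_i}$. The orders of the $\xi_i$ are odd, greater than $1$ and pairwise coprime. So the $c_i$ are non-zero and distinct, and Galois conjugation varies the $\xi_i$ independently.

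Some $c_i$ can take at least two values. If $r\ge4$, some $c_i$ can take at least five, since fewer values occur only for the orders $3,5,7,9,15$. Each of the following conditions excludes at most one value of this $c_i$, so we may assume them all:
\begin{itemize}
\item $\sum c_i\ne0$;
\item if $r=4$, the three inequalities $c_1c_2\ne c_3c_4$, $c_1c_3\ne c_2c_4$, $c_1c_4\ne c_2c_3$;
\item if $r\ge5$, $\sum c_i^{-1}\ne0$.
\end{itemize}

Put $X=4/(w-2)$. By \eqref{trace}, $y_i+y_i^{-1}=2+(2-\tr\gamma_0)X$ on $Z$. On the circle $|X|_2=1$ this reduces to $c_iX$. The other tangles contribute a sign $\epsilon$ to $y$, and it does not depend on $e$. The function
$$\Delta=\prod_{\eta\in\{\pm1\}^r}\Big(\epsilon\prod_{i\le r}y_i^{\eta_i}-1\Big)$$
is an integer polynomial in the $y_i+y_i^{-1}$. So it is analytic on this circle, and its reduction $\Delta_0$ is a polynomial in $X$. We claim that $\Delta_0$ is neither zero nor a monomial.

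In characteristic $2$, near $X=0$ we have $y_i^{\pm1}=1+\sqrt{c_iX}+O(X)$. As $\sum c_i\ne0$, $\Delta_0$ has order $2^{r-1}$ at $0$. Near $X=\infty$ we have
$$y_i^{\pm1}=(c_iX)^{\pm1}\big(1+(c_iX)^{-2}+O(X^{-4})\big).$$
So the factor indexed by $\eta$ has degree $\max(0,\sum\eta_i)$, unless $\sum\eta_i=0$ and $\prod c_i^{\eta_i}=1$. In that exceptional case it has degree $-2$. If $r$ is odd or $r=4$ there are no exceptions, and $\deg\Delta_0>2^{r-1}$.

Let $r\ge6$ be even and put $B=\binom r{r/2}$. Then $\sum_\eta\max(0,\sum\eta_i)=rB/2$. As the $c_i$ are distinct, a set of $r/2+1$ indices contains the positive positions of at most one exceptional $\eta$. So there are at most $B/(r/2+1)\le B/4$ exceptions. Since $B\ge2^r/\sqrt{2r}$, we get $\deg\Delta_0\ge(r-1)B/2>2^{r-1}$. This proves the claim.

By Weierstrass preparation $\Delta$ has a zero with $|X|_2=1$. It is an algebraic point of $Z$, since $\Delta\not\equiv0$. There $w\ne2$. Also $w\ne-2$, because $\prod\xi_i^{\pm\beta_i}\ne\pm1$.
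\end{proof}

We work on the branch given by Lemma \ref{twoadic}, with coordinates $\mu=M-M_0$ and $\pi=\log x$. Put $\tau=\hbar/\pi$ and
$$\widehat\CO=\BC[[\mu,\pi,\hbar]]\subset\CB=\BC[[\mu,\pi,\tau]].$$
The shift $x\mapsto q^2x$ acts on $\CB$ by $\pi\mapsto\pi(1+2\tau)$ and $\tau\mapsto\tau/(1+2\tau)$.

\begin{lemma}\label{legendre}
If $f$ lies in the $\widehat\CO$-span of the basis of $V_i$, then $\psi_i(f)\in\CB$ and $\psi_i(f)\equiv\bar f|_Z$ modulo $\pi\CB$. Moreover $\mathbf y_i\in\CB$, and
$$\mathbf y_i\equiv y_i|_Z\cdot\big(1+2\nu_i\tau+O(\tau^2)\big)\pmod{\pi\CB},$$
where $\nu_i=-1/2$ for $1\le i\le r$ and $\nu_i=0$ for the other tangles.
\end{lemma}

\begin{proof}
Let $W$ be the summand at our point given by Lemma \ref{split}, extended to $\widehat\CO$. For a reducible tangle $W$ has rank one and $\mathbf y_i$ is a unit of $\widehat\CO$. As $\hbar\in\pi\CB$, the lemma follows.

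For $1\le i\le r$, $W$ has rank two. As in Lemma \ref{smith}, it has bases $f_1,f_2$ and $g_1,g_2$ with
$$Yf_1=(\pi+\hbar)^{-1}g_1,\qquad Yf_2=(\pi+\hbar)g_2.$$
Modulo $(\pi,\hbar)$, both $g_1$ and $f_2$ generate the line spanned by the element $\pi\kappa$ of Lemma \ref{local}(d). Hence
$$W':=\CB f_1+\CB\,\pi^{-1}f_2=\CB g_2+\CB\,\pi^{-1}g_1.$$
This module is preserved by $Y^{\pm1}$ and by $\iota$. In the basis $f_1,\pi^{-1}f_2$, the determinant of $Y$ is $(1+2\tau)^{-1}$ times a unit of $\widehat\CO$.

Modulo $\tau$ the operator $Y$ is linear, and its eigenvalues are the values of $y_i$ on the two branches. They are distinct at our point. So $Y$ can be diagonalized over $\CB$, order by order in $\tau$. The empty skein $1$ has a unit component on each eigenline, and by uniqueness $\psi_i$ is the projection to one of them. Since $W$ is spanned by $1$ and $f_2\in\pi W'$, the claims on $\psi_i$ follow.

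Modulo $\pi$, write the two diagonal entries as $(y_i|_Z)^{\pm1}(1+2\nu_\pm\tau+\cdots)$. The coefficients $\nu_\pm$ do not depend on the generators of the eigenlines, because the shift moves $\tau$ by $O(\tau^2)$. The determinant gives $\nu_++\nu_-=-1$. The involution $\iota$ exchanges the eigenlines, inverts $Y$ and changes the sign of $\tau$. So $\nu_+=\nu_-$.
\end{proof}

\begin{proposition}\label{second}
One has $\varepsilon(\alpha_K)(M,\ell)=0$ on $Z$.
\end{proposition}

\begin{proof}
Both $\alpha_K$ and $\ell$ are defined over $\BQ$, so we may use the conjugate of Lemma \ref{twoadic}. Let $g\in\BC[[\mu]]$ be the restriction of $\varepsilon(\alpha_K)(M,\ell)$ to $Z$, and put $y_0=y|_Z$. The operator $L$ has no pole at our point. By Lemma \ref{legendre},
$$\frac{\psi(\alpha_KF)}{x-x^{-1}}\in g+\pi\CB,\qquad\frac{\Psi(\alpha_KF)}{x-x^{-1}}=\sum_{j\ge0}\Psi_j\tau^j,\quad\Psi_j\in\BC[[\mu,\pi]]\big[(y-1)^{-1}\big].$$
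For large $|e|$ we have $\partial_\pi y\ne0$ at our point, and $y_0\not\equiv1$. So the locus $y=1$ is a smooth branch of a main curve. By Proposition \ref{first}, $\Psi_j\in\BC[[\mu,\pi]]$ for all $j$. Let $g_j\in\BC[[\mu]]$ be its value at $\pi=0$.

The shift multiplies $x-x^{-1}$ by $1+2\tau$ modulo $\pi$. Put $\nu=1-r/2$. Modulo $\pi$, the equation $(\mathbf Y-1)\Psi=\psi$ becomes
$$y_0\big(1+2\nu\tau+O(\tau^2)\big)\sum_jg_j\Big(\frac\tau{1+2\tau}\Big)^j-\sum_jg_j\tau^j=g.$$
Hence $(y_0-1)g_0=g$, and for $j\ge1$,
$$(y_0-1)g_j+2y_0(\nu-j+1)g_{j-1}\in\sum_{i\le j-2}\BC[[\mu]]\,g_i.$$
Since $r\ge3$, we have $\nu<0$, so $\nu-j+1$ never vanishes. If $g\ne0$, induction gives
$$\ord g_j=\ord g-(j+1)\ord(y_0-1).$$
This is negative for large $j$, a contradiction. So $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $|e|$ be large. Let $\Omega\subset\BF$ consist of $1$ and the values $\ell(p)$ at the points of the first and second kinds. By Proposition \ref{real} and Lemma \ref{kinds}, $\Omega$ is the set of roots of $A_K$. By the proof of Theorem \ref{th1} and Lemma \ref{kinds}, every root of $\varepsilon(\alpha_K)$ lies in $\Omega$. Conversely $1$ is a root of $\varepsilon(\alpha_K)$ by \cite{Le}, and the other elements of $\Omega$ are roots by Propositions \ref{first} and \ref{second}. So the two polynomials have the same roots in $\BF$, and hence the same irreducible factors of positive $L$-degree. \qed

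\end{document}
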